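# On the Minimum Many-Valued Modal Logic over a Complete Residuated Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Bou, Esteva, Godo and Rodríguez proved that three axiom schemes and one rule turn the logic of a finite residuated lattice with canonical constants into its minimum local modal logic. We remove the finiteness hypothesis. Over every complete residuated lattice, the same additions yield all valid formulas and all local and global consequences of finitely many premises. For infinitely many premises this can fail, and we characterize the algebras where it holds by a graded compactness property of the non-modal logic. The characterization is unconditional for the global logic. For the local logic it covers, among others, all MTL algebras and all Heyting algebras. A chain has the property exactly when its residuum is continuous. We also show that the constants cannot be dropped: there are continuum many complete BL chains with the same non-modal logic and pairwise different modal logics.

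## 1 Introduction

Kripke frames with accessibility values in a residuated lattice $\mathbf A$ interpret a necessity operator as soon as $\mathbf A$ is complete. The logic of all these frames is the many-valued analogue of K, and a basic question is what must be added to the non-modal logic of $\mathbf A$ to obtain it.

Bou, Esteva, Godo and Rodríguez [1, Theorem 4.11] answered this for the local logic when $\mathbf A$ is finite and each element is named by a constant. Their answer is the calculus in Table 1 below. The proof needs a finitary non-modal logic, so it leaves out the usual algebras on $[0,1]$. Problem 1 of [1] asks for the answer over an arbitrary complete residuated lattice, with infinitary proof systems as one of the options. We prove the following.

- **Table 1 works over every complete residuated lattice** for theorems and for finitely many premises, locally and globally (Theorem 4.2).
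- **For arbitrary premises there is an exact criterion.** Table 1 is strongly complete for the global logic if and only if $\mathbf A$ is *degree compact* (Definition 2.1). A weak form of this property is sufficient for the local logic. It is also necessary under a mild condition that holds in all MTL algebras and all Heyting algebras (Theorem 5.6).
- **For chains, both kinds of strong completeness amount to continuity of the residuum.** Among left-continuous t-norms this singles out the Łukasiewicz one (Corollaries 5.7 and 5.8).
- **With two infinitary metarules, strong completeness holds over every complete algebra**, for arbitrary, idempotent and crisp frames (Theorem 4.10).

We also settle the version with constants of Problem 4 of [1] (Proposition 5.9), and Problem 2 of [1] (Theorem 6.1).

As in [1], the non-modal consequence relation is taken as given. For infinite $\mathbf A$ it is usually infinitary, so our completeness theorems do not assert recursive enumerability.

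**Structure and contents of the article.** Section 2 develops degree compactness, which is a purely non-modal notion. Section 3 presents the modal logics, the calculus and earlier work. Section 4 contains the completeness theorems and Section 5 their converses. Section 6 deals with the language without constants, and Section 7 lists what remains open.

**Notation.** For a finite set $\Delta$ of formulas, $\bigwedge\Delta$ is its conjunction, with $\bigwedge\emptyset=1$. We write $\Box\Gamma=\{\Box\gamma:\gamma\in\Gamma\}$ and $\chi\to\Gamma=\{\chi\to\gamma:\gamma\in\Gamma\}$. The image of $\Gamma$ under a map $h$ is $h[\Gamma]$. Powers refer to $\odot$.

## 2 Non-modal preliminaries

Throughout, $\mathbf A=\langle A,\wedge,\vee,\odot,\to,1,0\rangle$ is a non-trivial complete residuated lattice. Thus $A$ is a complete lattice with bounds $0$ and $1$, $\langle A,\odot,1\rangle$ is a commutative monoid, and $a\odot b\le c$ iff $b\le a\to c$. We put $\neg x=x\to0$ and $x\leftrightarrow y=(x\to y)\odot(y\to x)$.

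We freely use that $a\odot(\cdot)$ preserves all joins and that $a\to(\cdot)$ preserves all meets. If $e$ is idempotent, then $e\odot x=e\odot y$ defines a congruence, namely that of the filter $[e,1]$.

### 2.1 Degrees of consequence

The algebra $\mathbf{A^c}$ is $\mathbf A$ with a constant $\overline a$ for each $a\in A$. Formulas are built from a set $Var$ of variables, which may have any cardinality. Let $\mathrm{Mod}(\Sigma)$ be the set of homomorphisms $h$ from the formula algebra into $\mathbf{A^c}$ with $h[\Sigma]\subseteq\{1\}$. Then $\Sigma\vdash_{\mathbf{A^c}}\varphi$ means that $h(\varphi)=1$ for all $h\in\mathrm{Mod}(\Sigma)$.

**Definition 2.1.** The *degree to which $\varphi$ follows from $\Gamma$ under $\Sigma$* is
$$[\Gamma\Rightarrow\varphi]_\Sigma=\bigwedge_{h\in \mathrm{Mod}(\Sigma)}\Big(\bigwedge h[\Gamma]\to h(\varphi)\Big).$$
We omit $\Sigma$ when it is empty. The algebra $\mathbf A$ is *degree compact* if
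$$[\Gamma\Rightarrow\varphi]_\Sigma=\bigvee\{[\Delta\Rightarrow\varphi]_\Sigma:\Delta\subseteq\Gamma\text{ finite}\}\tag{2.1}$$
for all $\Sigma,\Gamma,\varphi$ in any set of variables. It is *weakly degree compact* if (2.1) holds whenever $\Sigma=\emptyset$. ⊣

The inequality $\ge$ in (2.1) always holds. For $\Sigma=\emptyset$ these degrees are a variant of the graded consequence of Pavelka [8].

Two continuity laws will be needed. In both, $D$ ranges over non-empty subsets of $A$:
$$\bigvee_{d\in D}\Big(\bigvee D\to d\Big)=1\quad\text{for up-directed }D,\tag{J}$$
$$\bigvee_{d\in D}\Big(d\to\bigwedge D\Big)=1\quad\text{for down-directed }D.\tag{M}$$

**Lemma 2.2.** If $\mathbf A$ is weakly degree compact, then (M) holds and $\odot$ distributes over non-empty down-directed meets.

*Proof.* Let $m=\bigwedge D$. Applying (2.1) to $\Gamma=\{\overline d:d\in D\}$ and $\varphi=\overline m$ gives (M). Now let $z=\bigwedge_{d\in D}(x\odot d)$. For each $d\in D$ we have $z\odot(d\to m)\le x\odot m$, so $z\le x\odot m$ by (M). The other inequality is trivial. ∎

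### 2.2 Some degree compact algebras

The next proof is the argument of Dini's theorem.

**Proposition 2.3.** Suppose that $A$ has a compact Hausdorff topology making all operations continuous. Let $N$ be the set of $k\in A$ such that $[k,1]$ is a neighbourhood of $1$. If $\bigvee N=1$, then $\mathbf A$ is degree compact.

*Proof.* The order is closed, since $x\le y$ iff $x\wedge y=x$. Hence every cluster point of a decreasing net is its meet, and by compactness the net converges to that meet. Formulas define continuous functions on $A^{Var}$, so $\mathrm{Mod}(\Sigma)$ is compact.

Let $b=[\Gamma\Rightarrow\varphi]_\Sigma$. For finite $\Delta\subseteq\Gamma$ put
$$\theta_\Delta(h)=b\to\Big(\bigwedge h[\Delta]\to h(\varphi)\Big).$$
These continuous functions increase with $\Delta$ and converge pointwise to $1$ on $\mathrm{Mod}(\Sigma)$.

Fix $k\in N$. The preimages under the $\theta_\Delta$ of the interior of $[k,1]$ form an open cover of $\mathrm{Mod}(\Sigma)$. Take a finite subcover and let $\Delta$ be the union of its indices. Then $\theta_\Delta\ge k$ on $\mathrm{Mod}(\Sigma)$, that is, $k\odot b\le[\Delta\Rightarrow\varphi]_\Sigma$. Taking the join over $k\in N$ gives (2.1). ∎

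This applies to finite algebras, to the standard MV algebra $[0,1]_{\text{Ł}}$, and to all direct products of such algebras.

**Proposition 2.4.** Let $\mathbf A$ be a chain with the order topology. The following are equivalent, and they imply that $\mathbf A$ is degree compact.

1. (J) and (M) hold.
2. All operations are continuous.
3. The operation $\to$ is continuous.

*Proof.* The topology is compact Hausdorff. The set $N$ consists of all $k<1$, together with $1$ if $1$ has an immediate predecessor. So $\bigvee N=1$, and item 2 gives degree compactness by Proposition 2.3. The implication $2\Rightarrow3$ is trivial. The implication $3\Rightarrow1$ holds because monotone nets converge to their join or meet.

$1\Rightarrow2$): We first show that the sets $U_k(x)=\{z:k\le x\leftrightarrow z\}$, for $k\in N$, form a neighbourhood base at $x$.

Suppose that $x\neq0$ has no immediate predecessor. By (J), $1$ is the join of the elements $x\to s$ with $s<x$, all of which are below $1$. Hence $k<1$, and $(s,x]\subseteq U_k(x)$ for some $s<x$. The side above $x$ is handled in the same way by (M). So $U_k(x)$ is a neighbourhood of $x$.

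Conversely, given $s<x$, choose $k\in N$ with $k>x\to s$. Then $U_k(x)\subseteq(s,1]$. The case $s>x$ is symmetric.

Since $N$ is a chain with join $1$, for each $k\in N$ there is $l\in N$ with $l^2\ge k$. Continuity of each binary operation $*$ now follows from the standard inequality
$$(x\leftrightarrow x')\odot(z\leftrightarrow z')\le(x*z)\leftrightarrow(x'*z').\qquad∎$$

One implication in Section 5 will use the condition
$$\bigvee S=1\ \text{ implies }\ \bigvee\{s^2:s\in S\}=1,\quad\text{for all }S\subseteq A.\tag{Sq}$$

**Lemma 2.5.** (Sq) holds in MTL algebras, and in particular in chains. It also holds if $\mathbf A$ satisfies $x^n\approx x^{n+1}$ for some $n\ge1$, and in particular in Heyting algebras.

*Proof.* In an MTL algebra $(s\to t)\vee(t\to s)=1$. Multiplying by $s\odot t$ gives $s\odot t\le t^2\vee s^2$, so $(\bigvee S)^2=\bigvee_{s\in S}s^2$.

In the second case, for finite $F\subseteq S$ the pigeonhole principle gives $(\bigvee F)^n=(\bigvee F)^{n+|F|}\le\bigvee_{s\in F}s^2$. The elements $(\bigvee F)^n$ have join $(\bigvee S)^n=1$. ∎

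## 3 The minimum modal logic over $\mathbf{A^c}$

### 3.1 The local and global logics and their calculus

Let $Fm$ be the set of formulas in the language expanded with $\Box$. A *Kripke model* $\langle W,R,V\rangle$ consists of a non-empty set $W$ and maps $R:W\times W\to A$ and $V:Var\times W\to A$. The valuation is extended to $Fm$ using the operations of $\mathbf{A^c}$ and the clause
$$V(\Box\varphi,w)=\bigwedge_{w'\in W}\big(R(w,w')\to V(\varphi,w')\big).$$
A world $w$ *validates* $\varphi$ if $V(\varphi,w)=1$. A formula is *valid* in a model if all its worlds validate it. Note that
$$w\text{ validates }\Box\Gamma\quad\text{iff}\quad R(w,w')\le\bigwedge_{\gamma\in\Gamma}V(\gamma,w')\text{ for all }w'.\tag{3.1}$$

We write $\Gamma\models_l\varphi$ if every world, in any model, that validates $\Gamma$ validates $\varphi$. We write $\Gamma\models_g\varphi$ if $\varphi$ is valid in every model where $\Gamma$ is valid. These are the logics $\mathbf\Lambda(l,\mathsf{Fr},\mathbf{A^c})$ and $\mathbf\Lambda(g,\mathsf{Fr},\mathbf{A^c})$ of [1]. A frame is *idempotent* if $R$ takes only idempotent values, and *crisp* if it takes only the values $0,1$.

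The notions of Section 2 are applied to $Fm$ by treating formulas that begin with $\Box$ as variables. The word *homomorphism* always has this non-modal meaning.

| | |
|---|---|
| Non-modal part | from $\Gamma$ infer $\varphi$, whenever $\Gamma\vdash_{\mathbf{A^c}}\varphi$ |
| Axioms | $\Box1$ |
| | $(\Box\varphi\wedge\Box\psi)\to\Box(\varphi\wedge\psi)$ |
| | $\Box(\overline a\to\varphi)\leftrightarrow(\overline a\to\Box\varphi)$, for $a\in A$ |
| Rule (Mon) | from $\varphi\to\psi$ infer $\Box\varphi\to\Box\psi$ |

TABLE 1. The calculus of [1, Table 3].

**Definition 3.1.** A *modal theory* is a set of formulas that contains the axioms and is closed under the rules of Table 1. The least modal theory is $\mathsf L$. We write

- $\Gamma\vdash_l\varphi$ if $\mathsf L\cup\Gamma\vdash_{\mathbf{A^c}}\varphi$;
- $\Gamma\vdash_g\varphi$ if $\varphi$ belongs to the least modal theory containing $\Gamma$.

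Table 1 is *strongly complete for the local logic* if $\vdash_l$ and $\models_l$ coincide for every set $Var$. Strong completeness for the global logic is defined likewise. ⊣

The formulas valid in a model form a modal theory, so $\vdash_l$ and $\vdash_g$ are sound.

### 3.2 Previous related works

Fitting [5] treated finite Heyting algebras with constants, and [1] treated all finite residuated lattices with constants. Vidal, Esteva and Godo [13] added a possibility operator, again over finite algebras.

The axiomatizations over infinite algebras known to us concern particular chains. Caicedo and Rodríguez [2] axiomatized the standard Gödel case, including strong completeness for countable theories with a discrete well-ordered set of constants. For crisp frames, infinitary calculi were given for the Łukasiewicz algebra by Hansoul and Teheux [7], and for product and other t-norm algebras, in languages with a dense set of constants, in [12] and [10].

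Vidal [11] showed that the global crisp Łukasiewicz and product logics are not recursively enumerable. She deduced that they are not the finitary closure of the local logics under necessitation, which answers a constant-free form of Problem 4 of [1].

## 4 Completeness of the modal logic when there are canonical constants and $\mathbf A$ is complete

For a homomorphism $v$, put
$$\Gamma_v=\{\overline{v(\Box\psi)}\to\psi:\psi\in Fm\},\qquad F_v=\{\gamma:v(\Box\gamma)=1\}.$$
The following lemma isolates the last step of the proof of [1, Lemma 4.8].

**Lemma 4.1.** Let $T$ be a modal theory and $v\in\mathrm{Mod}(T)$.

1. $F_v$ contains $\Gamma_v\cup\{1\}$ and is closed under $\wedge$.
2. If $\Delta\subseteq F_v$ is finite, then $[\Delta\Rightarrow\varphi]_T\le v(\Box\varphi)$. Equality holds if $\overline{v(\Box\varphi)}\to\varphi$ belongs to $\Delta$.

*Proof.* Item 1 is immediate from the axioms.

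For item 2, let $a=[\Delta\Rightarrow\varphi]_T$. The formula $\bigwedge\Delta\to(\overline a\to\varphi)$ has value $1$ throughout $\mathrm{Mod}(T)$, so it lies in $T$. By (Mon) and item 1,
$$1=v\big(\Box\textstyle\bigwedge\Delta\big)\le v(\Box(\overline a\to\varphi))=a\to v(\Box\varphi).$$
Under the extra hypothesis, every $h$ satisfies $\bigwedge h[\Delta]\le v(\Box\varphi)\to h(\varphi)$, and so $v(\Box\varphi)\le a$. ∎

### 4.1 Completeness for finitely many premises when $\mathbf A$ is arbitrary

The canonical accessibility relation of [1] uses all of $\Gamma_v$, and finitarity is then needed to pass to a finite subset. We avoid this step by choosing the finite subset first, as in a filtration.

**Theorem 4.2.** Let $\mathbf A$ be any complete residuated lattice. Suppose that only finitely many formulas of the form $\Box\psi$ occur as subformulas in $\Gamma\cup\{\varphi\}$, as happens when $\Gamma$ is finite. Then
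$$\Gamma\models_l\varphi\iff\Gamma\vdash_l\varphi,\qquad\qquad\Gamma\models_g\varphi\iff\Gamma\vdash_g\varphi.$$
In particular, $\mathsf L$ is the set of formulas valid in all Kripke models.

*Proof.* Let $T$ be $\mathsf L$ in the local case, and the least modal theory containing $\Gamma$ in the global case. If $\varphi$ is not derivable from $\Gamma$, there is $v_0\in\mathrm{Mod}(T\cup\Gamma)$ with $v_0(\varphi)\ne1$.

Let $\Box\psi_1,\dots,\Box\psi_n$ be the subformulas in question, and put $\Delta_v=\{\overline{v(\Box\psi_i)}\to\psi_i:1\le i\le n\}$. Define a model by
$$W=\mathrm{Mod}(T),\qquad R(v,h)=\bigwedge h[\Delta_v],\qquad V(p,v)=v(p).$$
We show by induction that $V(\chi,v)=v(\chi)$ for all $v\in W$ and all subformulas $\chi$ of members of $\Gamma\cup\{\varphi\}$. Only the case $\chi=\Box\psi_i$ needs an argument. There the induction hypothesis and Lemma 4.1 give
$$V(\Box\psi_i,v)=[\Delta_v\Rightarrow\psi_i]_T=v(\Box\psi_i).$$
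Thus $v_0$ validates $\Gamma$ but not $\varphi$. In the global case every world validates $\Gamma$, since $\Gamma\subseteq T$. ∎

**Remark 4.3 (Possibility).** The theorem extends to the language with $\Diamond$, where $V(\Diamond\psi,w)=\bigvee_{w'}R(w,w')\odot V(\psi,w')$. Add the axioms $(\Diamond\psi\to\overline a)\leftrightarrow\Box(\psi\to\overline a)$ (cf. [13]).

For each of the finitely many subformulas $\Diamond\psi$, put the formula $\psi\to\overline{v(\Diamond\psi)}$, which lies in $F_v$, into $\Delta_v$. Then $a:=\bigvee_hR(v,h)\odot h(\psi)\le v(\Diamond\psi)$. Also $[\Delta_v\Rightarrow\psi\to\overline a]_T=1$, so Lemma 4.1 gives $v(\Box(\psi\to\overline a))=1$. This says that $v(\Diamond\psi)\le a$. ⊣

### 4.2 Strong completeness when $\mathbf A$ is degree compact

Let $T$ be a modal theory with $\mathrm{Mod}(T)\ne\emptyset$. As in [1, Definition 4.7], its *canonical model* has $W=\mathrm{Mod}(T)$, $R(v,h)=\bigwedge h[\Gamma_v]$ and $V(p,v)=v(p)$.

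**Lemma 4.4 (Truth Lemma).** If $\mathbf A$ is degree compact, then $V(\varphi,v)=v(\varphi)$ in the canonical model, for all $\varphi$ and $v$.

*Proof.* By induction on $\varphi$. In the modal step, (2.1) and Lemma 4.1 give
$$V(\Box\varphi,v)=[\Gamma_v\Rightarrow\varphi]_T=\bigvee_{\Delta\subseteq\Gamma_v\text{ finite}}[\Delta\Rightarrow\varphi]_T=v(\Box\varphi).\qquad∎$$

**Theorem 4.5.** If $\mathbf A$ is degree compact, then Table 1 is strongly complete for the local and the global logic. After adding the scheme $(\Box\varphi)^2\to\Box(\varphi^2)$, the same is true for the logics of idempotent frames.

*Proof.* The first statement follows from Lemma 4.4 as in the proof of Theorem 4.2.

The added scheme is valid in idempotent frames [1, Proposition 3.10]. If $T$ contains it, then $F_v$ is closed under squares. We have $R(v,h)=\bigwedge h[F_v]$, because $\Gamma_v\subseteq F_v$ and $1\to F_v\subseteq\Gamma_v$. This meet is down-directed, so Lemma 2.2 gives
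$$R(v,h)^2=\bigwedge_{\gamma\in F_v}h(\gamma^2)\ge R(v,h).$$
Hence the canonical frame is idempotent. ∎

### 4.3 The local logic when $\mathbf A$ is weakly degree compact

Here the theorems of the calculus can be replaced by a finitarily generated set. Let $\mathsf L_0\subseteq\mathsf L$ be the least set that contains the axioms of Table 1 and the theorems of $\vdash_{\mathbf{A^c}}$, and is closed under Modus Ponens and (Mon). Define
$$|\Gamma\Rightarrow\varphi|=\bigvee\Big\{a:\ \bigwedge\Delta\to(\overline a\to\varphi)\in\mathsf L_0\text{ for some finite }\Delta\subseteq\Gamma\Big\}.$$
Let $\|\Gamma\Rightarrow\varphi\|$ be the meet of the values $\big(\bigwedge_{\gamma\in\Gamma}V(\gamma,w)\big)\to V(\varphi,w)$ over all models and worlds. By soundness, $|\Gamma\Rightarrow\varphi|\le\|\Gamma\Rightarrow\varphi\|$.

**Theorem 4.6.** The algebra $\mathbf A$ is weakly degree compact iff $|\Gamma\Rightarrow\varphi|=\|\Gamma\Rightarrow\varphi\|$ for all $\Gamma,\varphi$ in any set of variables. In that case
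$$\Gamma\models_l\varphi\iff\mathsf L_0\cup\Gamma\vdash_{\mathbf{A^c}}\varphi,$$
so Table 1 is strongly complete for the local logic.

*Proof.* For non-modal formulas we have $\|\Gamma\Rightarrow\varphi\|=[\Gamma\Rightarrow\varphi]$, and by soundness $|\Gamma\Rightarrow\varphi|\le\bigvee_\Delta[\Delta\Rightarrow\varphi]$. So equality of the two degrees implies weak degree compactness.

Now assume weak degree compactness. For an arbitrary homomorphism $h$, put $e_h=\bigwedge h[\mathsf L_0]$. Since $\mathsf L_0$ is closed under $\odot$, this meet is down-directed, and $e_h$ is idempotent by Lemma 2.2.

**Claim 4.7.** For all $\Gamma$ and $\varphi$,
$$\bigwedge_h\Big(\big(e_h\odot\bigwedge h[\Gamma]\big)\to h(\varphi)\Big)\le|\Gamma\Rightarrow\varphi|.$$

*Proof of Claim.* Let $\Theta$ be the set of formulas $\lambda\odot\bigwedge\Delta$ with $\lambda\in\mathsf L_0$ and $\Delta\subseteq\Gamma$ finite. By Lemma 2.2, $e_h\odot\bigwedge h[\Gamma]=\bigwedge h[\Theta]$, so the left side is $[\Theta\Rightarrow\varphi]$.

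Any finitely many members of $\Theta$ have a pointwise lower bound in $\Theta$. Hence, by (2.1), the left side is the join of the elements $a=[\{\lambda\odot\bigwedge\Delta\}\Rightarrow\varphi]$. For each of them, $\lambda\to(\bigwedge\Delta\to(\overline a\to\varphi))$ is a theorem of $\vdash_{\mathbf{A^c}}$. Modus Ponens gives $a\le|\Gamma\Rightarrow\varphi|$. Q.E.D. (Claim)

Consider the model whose worlds are *all* homomorphisms, with
$$R(v,h)=e_h\odot\bigwedge h[\Gamma_v],\qquad V(p,v)=v(p).$$

**Claim 4.8.** For all $\varphi$ and $v$, $\ e_v\odot V(\varphi,v)=e_v\odot v(\varphi)$.

*Proof of Claim.* We use induction. The non-modal steps hold because the equation expresses a congruence.

For $\Box\varphi$, note that $e_h\odot R(v,h)=R(v,h)$. By the induction hypothesis, an element $z\odot R(v,h)$ is therefore below $V(\varphi,h)$ iff it is below $h(\varphi)$. Thus
$$V(\Box\varphi,v)=\bigwedge_h\big(R(v,h)\to h(\varphi)\big).$$
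This is at least $v(\Box\varphi)$ by the definition of $\Gamma_v$, and at most $|\Gamma_v\Rightarrow\varphi|$ by Claim 4.7.

Suppose that $\bigwedge_i(\overline{d_i}\to\psi_i)\to(\overline a\to\varphi)\in\mathsf L_0$, where $d_i=v(\Box\psi_i)$. Then (Mon) and the axioms give
$$\bigwedge_i(\overline{d_i}\to\Box\psi_i)\to(\overline a\to\Box\varphi)\in\mathsf L_0.$$
Under $v$ this formula has value $a\to v(\Box\varphi)$, so $e_v\odot a\le v(\Box\varphi)$. Taking the join over these $a$ yields
$$e_v\odot V(\Box\varphi,v)\le v(\Box\varphi)\le V(\Box\varphi,v).$$
Multiplying by $e_v$ completes the step. Q.E.D. (Claim)

If $v\in\mathrm{Mod}(\mathsf L_0)$, then $e_v=1$ and so $v=V(\cdot,v)$. This proves the statement about $\models_l$.

Finally, let $b=\|\Gamma\Rightarrow\varphi\|$. By Claim 4.8, every $h$ satisfies
$$b\odot e_h\odot\bigwedge h[\Gamma]\le e_h\odot b\odot\bigwedge_{\gamma\in\Gamma}V(\gamma,h)\le e_h\odot V(\varphi,h)\le h(\varphi).$$
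Claim 4.7 now gives $b\le|\Gamma\Rightarrow\varphi|$. ∎

This sharpens [1, Theorem 4.11(3)] even in the finite case, since Modus Ponens turns out to be the only non-modal rule needed.

**Corollary 4.9.** If $\mathbf A$ is finite, then $\mathsf L_0$ is the set of valid formulas.

*Proof.* If $\varphi$ is valid, then $\{a:\overline a\to\varphi\in\mathsf L_0\}$ has join $1$ by Theorem 4.6. This set is finite and closed under $\vee$, so it contains $1$. ∎

### 4.4 Strong completeness with metarules when $\mathbf A$ is arbitrary

Let $B$ be $A$, the set of idempotents, or $\{0,1\}$. In each case $B$ is closed under arbitrary joins. Given a set $\Sigma$ of global premises, let $\Vdash$ be the least relation between sets of formulas and formulas such that:

- (S1) $\Gamma\Vdash\varphi$ whenever $\Gamma\cup\Sigma\vdash_l\varphi$;
- (S2) if $\Gamma\Vdash\theta$ for all $\theta\in\Theta$, and $\Theta\Vdash\varphi$, then $\Gamma\Vdash\varphi$;
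- (S3) if $h^{-1}(1)\Vdash\varphi$ for all $h\in\mathrm{Mod}(\Gamma)$, then $\Gamma\Vdash\varphi$;
- (S4) if $\overline b\to\Gamma\Vdash\overline b\to\varphi$ for all $b\in B$, then $\Box\Gamma\Vdash\Box\varphi$.

Rule (S3) is proof by cases over the non-modal valuations, a form of the cut for sets of [9]. Rule (S4) is a version with constants of the rule (OrdPres\*) of [1]. This system is much closer to the semantics than Table 1, and its completeness follows the idea of [1, Claim 4.9].

**Theorem 4.10.** For every complete $\mathbf A$, the following are equivalent.

1. $\Gamma\Vdash\varphi$.
2. In each model where $\Sigma$ is valid and $R$ takes values in $B$, every world validating $\Gamma$ validates $\varphi$.

*Proof.* The relation in item 2 satisfies (S1)–(S4). For (S4), use (3.1) and take $b=R(w,w')$.

For the converse, let $W$ be the set of homomorphisms $h$ such that $h^{-1}(1)$ is closed under $\Vdash$. By (S1), $W\subseteq\mathrm{Mod}(\mathsf L\cup\Sigma)$.

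If $h\notin W$, then $h^{-1}(1)\Vdash\psi$ for some $\psi$ with $a=h(\psi)\ne1$. The formula $\psi\to\overline a$ is in $h^{-1}(1)$, and $\mathrm{Mod}(\{\psi,\psi\to\overline a\})=\emptyset$. So $h^{-1}(1)$ yields every formula, by (S1) and (S2). Hence (S3) gives, for all $\Theta$ and $\chi$,
$$\text{if }h(\chi)=1\text{ for all }h\in W\cap\mathrm{Mod}(\Theta),\text{ then }\Theta\Vdash\chi.\tag{4.1}$$

If $\Gamma\nVdash\varphi$, some member of $W\cap\mathrm{Mod}(\Gamma)$ therefore falsifies $\varphi$. Let $R(v,h)$ be the largest element of $B$ below $\bigwedge h[\Gamma_v]$, and let $V(p,v)=v(p)$. It remains to prove that $V(\cdot,v)=v$ for $v\in W$. By induction, this reduces to showing that
$$a:=\bigwedge_{h\in W}\big(R(v,h)\to h(\psi)\big)\quad\text{equals}\quad v(\Box\psi).$$
Clearly $a\ge v(\Box\psi)$. If $b\in B$, $h\in W$ and $b\le\bigwedge h[\Gamma_v]$, then $b\le R(v,h)\le a\to h(\psi)$. By (4.1) and (S4), $\Box\Gamma_v\Vdash\Box(\overline a\to\psi)$. Since $\Box\Gamma_v\subseteq v^{-1}(1)$ and $v\in W$, we get $a\le v(\Box\psi)$. ∎

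## 5 The algebras over which Table 1 is strongly complete

### 5.1 A method to prove underivability

**Definition 5.1.** Let $\Sigma$ be a set of non-modal formulas with $\mathrm{Mod}(\Sigma)\ne\emptyset$. A *$\Sigma$-functional* is a map $f$ from non-modal formulas to $A$ such that
$$f(1)=1,\qquad f(\varphi\wedge\psi)=f(\varphi)\wedge f(\psi),\qquad f(\overline a\to\varphi)=a\to f(\varphi),$$
and $f(\varphi)\le f(\psi)$ whenever $\Sigma\vdash_{\mathbf{A^c}}\varphi\to\psi$. In particular, $f[\Sigma]\subseteq\{1\}$. ⊣

**Lemma 5.2.** Let $f$ be a $\Sigma$-functional with $f[\Gamma]\subseteq\{1\}$ and $f(\varphi)\neq1$. Then $\Sigma\cup\Box\Gamma\nvdash_g\Box\varphi$ and $\Box\Gamma\nvdash_l\Box\varphi$.

*Proof.* Let $\chi^\circ$ result from $\chi$ by replacing each outermost subformula $\Box\psi$ with $1$. Let $v$ be a homomorphism that agrees on $Var$ with some member of $\mathrm{Mod}(\Sigma)$ and has $v(\Box\psi)=f(\psi^\circ)$ for all $\psi$. Put
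$$T=\{\chi:v(\chi)=1\text{ and }\Sigma\vdash_{\mathbf{A^c}}\chi^\circ\}.$$

The map $\chi\mapsto\chi^\circ$ commutes with the non-modal connectives, so $T$ is closed under $\vdash_{\mathbf{A^c}}$. If $\chi$ is an axiom, then $v(\chi)=1$ by the three equations for $f$, and $\chi^\circ$ is a tautology. If $\chi\to\psi\in T$, then $f(\chi^\circ)\le f(\psi^\circ)$, and so $\Box\chi\to\Box\psi\in T$.

Thus $T$ is a modal theory. It contains $\mathsf L\cup\Sigma\cup\Box\Gamma$ and omits $\Box\varphi$. ∎

**Example 5.3.** Let $\mathbf A$ be the standard Gödel or product algebra. By (3.1),
$$\{\Box\overline{1/n}:n\ge1\}\models_l\Box0.$$
In both algebras $\neg\neg x$ is $0$ for $x=0$ and $1$ otherwise, and $\neg\neg(a\to x)=a\to\neg\neg x$. Hence $f(\varphi)=\neg\neg h(\varphi)$ is an $\emptyset$-functional for any fixed $h$. By Lemma 5.2, the displayed consequence is derivable neither locally nor globally. ⊣

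**Remark 5.4.** By Theorem 4.2, $\mathsf L$ contains every valid formula. Example 5.3 therefore shows that Lemma 3.25 and Theorem 3.26 of [1], which are stated for arbitrary $\mathbf A$, fail in that generality. The model in the proof of that lemma has the semantic valuations as its worlds, and the given homomorphism is never shown to be one of them. We use neither statement. ⊣

### 5.2 Strong completeness forces compactness

The right side of (2.1), viewed as a function of $\varphi$, is a natural candidate for a functional. To verify that it is one we need (J), so the main task is to derive (J) from strong completeness.

We use the Erdős–Rado theorem [3]: if $\lambda$ is an infinite cardinal and the two-element subsets of $(2^\lambda)^+$ are coloured with at most $\lambda$ colours, then all pairs from some subset of size $\lambda^+$ have the same colour. The finite sequences below are borrowed from the forcing that collapses a cardinal to $\omega$, but no forcing theory is needed.

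**Lemma 5.5.** Let $D$ be a lattice ideal of $\mathbf A$, and put $y=\bigvee D$ and $c=\bigvee_{d\in D}(y\to d)$. Over a suitable set of variables there are sets $\Sigma,\Gamma$ of non-modal formulas and a $\Sigma$-functional $f$ such that:

1. $f[\Gamma]\subseteq\{1\}$, and $f(\overline a)=a$ for all $a\in A$;
2. $\big(\bigwedge h[\Sigma]\big)^2\odot\bigwedge h[\Gamma]\le c$ for every homomorphism $h$.

*Proof.* Let $\lambda=|A|+\aleph_0$ and $\kappa=(2^\lambda)^+$. Take variables $p_{\alpha\beta}$ for distinct $\alpha,\beta<\kappa$, and $q_{\alpha,g}$ for $\alpha<\kappa$ and $g:\kappa\to D$. Let $\Sigma$ consist of all formulas
$$p_{\alpha\beta}\vee p_{\beta\alpha}\qquad\text{and}\qquad(\overline y\to q_{\alpha,g})\to\overline c.$$
Let $\Gamma$ consist of all formulas
$$\big(p_{\beta\alpha}\odot\overline{g(\beta)}\big)\to q_{\alpha,g}.$$

1): Let $s$ be a finite sequence in $\kappa$ without repetitions. Define a linear order $<_s$ on $\kappa$ by placing first the entries of $s$, as listed, and then the remaining ordinals in their usual order. Define $h_s$ by
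$$h_s(p_{\alpha\beta})=\begin{cases}1&\text{if }\alpha<_s\beta,\\0&\text{otherwise,}\end{cases}\qquad h_s(q_{\alpha,g})=\begin{cases}\bigvee\{g(\beta):\beta<_s\alpha\}&\text{if }\alpha\text{ occurs in }s,\\0&\text{otherwise.}\end{cases}$$
The joins here are finite, so they lie in $D$. Hence $h_s\in\mathrm{Mod}(\Sigma)$.

Say that $s$ *decides* $\varphi$ if $s$ lists every ordinal that is a subscript of a variable of $\varphi$. In that case, appending entries to $s$ does not change $h_s(\varphi)$. Put
$$f(\varphi)=\bigwedge\{h_s(\varphi):s\text{ decides }\varphi\}.$$
Every sequence can be prolonged to decide any given formula $\psi$. So the meet is unchanged if we restrict it to sequences that decide both $\varphi$ and $\psi$. It follows that $f$ is a $\Sigma$-functional.

Clearly $f(\overline a)=a$. If $s$ decides $\gamma\in\Gamma$, then $h_s(\gamma)=1$ by the definition of $h_s$. So $f[\Gamma]\subseteq\{1\}$.

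2): Given $h$, put $e=\bigwedge h[\Sigma]$ and $r=\bigwedge h[\Gamma]$. Colour each pair $\alpha<\beta$ by $\langle h(p_{\alpha\beta}),h(p_{\beta\alpha})\rangle$. By the Erdős–Rado theorem, some set $H$ of size $\lambda^+$ has all its pairs of one colour $\langle u,u'\rangle$. Note that $e\le u\vee u'$.

Choose $\alpha\in H$ with at least $\lambda$ elements of $H$ on each side. Choose $g:\kappa\to D$ mapping each of these two sides onto $D$, and put $x=h(q_{\alpha,g})$.

For $\beta\in H$, the value $h(p_{\beta\alpha})$ is $u$ if $\beta<\alpha$ and $u'$ if $\beta>\alpha$. The formulas of $\Gamma$ therefore give
$$r\odot u\odot d\le x\quad\text{and}\quad r\odot u'\odot d\le x\qquad\text{for all }d\in D.$$
Taking joins, $r\odot(u\vee u')\odot y\le x$, and so $r\odot e\le y\to x$. Since also $e\le(y\to x)\to c$, we obtain $r\odot e^2\le c$. ∎

**Theorem 5.6.** Let $\mathbf A$ be a complete residuated lattice.

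1. Table 1 is strongly complete for the global logic iff $\mathbf A$ is degree compact.
2. If $\mathbf A$ satisfies (Sq), then Table 1 is strongly complete for the local logic iff $\mathbf A$ is weakly degree compact.

*Proof.* Sufficiency was proved in Theorems 4.5 and 4.6. We prove necessity for both items together.

*First step: (J) holds.* It is enough to consider ideals $D$, since passing from an up-directed set to its down-set changes neither of the joins in (J). Take $c,\Sigma,\Gamma,f$ as in Lemma 5.5. We must show that $c=1$.

In the global case, (3.1) and Lemma 5.5(2) give $\Sigma\cup\Box\Gamma\models_g\Box\overline c$. Strong completeness and Lemma 5.2 force $c=f(\overline c)=1$.

In the local case, put $r_h=\bigwedge h[\Sigma\cup\Gamma]$ and $t=\bigvee_hr_h$. By (3.1), $\Box(\Sigma\cup\Gamma)\models_l\Box\overline t$. As before, this forces $t=f(\overline t)=1$. Applying (Sq) twice gives $\bigvee_hr_h^4=1$. By Lemma 5.5(2), $r_h^4\le r_h^3\le c$ for every $h$. So $c=1$.

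*Second step: directed joins are preserved.* Let $D$ be non-empty and up-directed, with join $y$. For $d\in D$,
$$(a\to y)\odot(y\to d)\le a\to d,\qquad(a\wedge y)\odot(y\to d)\le a\wedge d.$$
By (J), it follows that $a\to y=\bigvee_d(a\to d)$ and $a\wedge y=\bigvee_d(a\wedge d)$.

*Third step: (2.1) holds.* Let now $\Sigma,\Gamma,\varphi$ be arbitrary non-modal data, with $\Sigma=\emptyset$ in the local case. If $\mathrm{Mod}(\Sigma)=\emptyset$, both sides of (2.1) are $1$. Otherwise the maps $[\Delta\Rightarrow\cdot\,]_\Sigma$, for finite $\Delta\subseteq\Gamma$, form an up-directed family of $\Sigma$-functionals. By the second step, their pointwise join $f$ is a $\Sigma$-functional. Clearly $f[\Gamma]\subseteq\{1\}$.

Let $b=[\Gamma\Rightarrow\varphi]_\Sigma$. By (3.1),
$$\Sigma\cup\Box\Gamma\models_g\Box(\overline b\to\varphi),$$
and this consequence holds locally when $\Sigma=\emptyset$. Strong completeness and Lemma 5.2 give $1=f(\overline b\to\varphi)=b\to f(\varphi)$. Thus $b\le f(\varphi)$, which is (2.1). ∎

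### 5.3 Chains and t-norms

**Corollary 5.7.** For a complete chain $\mathbf A$ the following are equivalent.

1. Table 1 is strongly complete for the local logic.
2. Table 1 is strongly complete for the global logic.
3. The residuum is continuous in the order topology.

*Proof.* Chains satisfy (Sq). So each of items 1 and 2 gives (J), by the first step above, and (M), by Theorem 5.6 and Lemma 2.2. Proposition 2.4 then gives item 3. Conversely, item 3 gives degree compactness by Proposition 2.4, and Theorem 4.5 applies. ∎

For example, the infinite Gödel chain $\{1-1/n:n\ge1\}\cup\{1\}$ satisfies (J) and (M), so Table 1 is strongly complete over it. For continuous t-norms, the failures do not depend on having many variables.

**Corollary 5.8.** Let $\mathbf A$ be the algebra on $[0,1]$ of a left-continuous t-norm. Then Table 1 is strongly complete, locally or globally, iff $\mathbf A\cong[0,1]_{\text{Ł}}$. For every other continuous t-norm, both kinds of strong completeness already fail for formulas in one variable.

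*Proof.* By Corollary 5.7 and Proposition 2.4, strong completeness holds over $[0,1]_{\text{Ł}}$ and forces $\odot$ to be continuous. So it suffices to prove the last statement.

A continuous t-norm with no idempotent in $(0,1)$ is isomorphic to the Łukasiewicz or the product t-norm (Mostert and Shields; see [6, Section 2.1]). The product case is Example 5.3.

Suppose then that $e\in(0,1)$ is idempotent, so that $e\odot z=z$ for $z\le e$. Let $\Gamma$ consist of the formulas
$$\gamma_a=\big((p\wedge\overline e)\leftrightarrow\overline a\big)\to\overline e,\qquad a\in[0,e].$$
Every homomorphism gives some $\gamma_a$ the value $e$. Hence $\Box\Gamma\models_l\Box\overline e$.

For $z\in[0,e]$, let $h_z$ send every variable to $z$. If $x'<x\le e$, then $e\odot x>x'$, and so $x\to x'<e$. Therefore $h_z(\gamma_a)=1$ whenever $z\ne a$.

Let $f(\varphi)$ be the largest $b$ such that $b\le h_z(\varphi)$ for all but countably many $z\in[0,e]$. It exists because countable unions of countable sets are countable. By residuation, $f$ is an $\emptyset$-functional. We have $f[\Gamma]=\{1\}$ and $f(\overline e)=e$, so Lemma 5.2 applies. ∎

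### 5.4 Global versus local

Problem 4 of [1] asks whether the global logic is the closure of the local one under (Mon). Let $C(\Gamma)$ be the least set that contains $\Gamma$ and is closed under $\models_l$ and (Mon).

**Proposition 5.9.** The equivalence "$\Gamma\models_g\varphi$ iff $\varphi\in C(\Gamma)$" holds for finite $\Gamma$ over every $\mathbf{A^c}$, and for all $\Gamma$ when $\mathbf A$ is degree compact. It fails for a countable $\Gamma$ over the standard Gödel algebra with constants.

*Proof.* The set $C(\Gamma)$ is a modal theory consisting of global consequences of $\Gamma$. So the positive statements follow from Theorems 4.2 and 4.5.

For the negative one, put $a_n=\frac12+\frac1{n+2}$ for $n\ge0$. Let $\Gamma$ consist of $(p\to\overline{1/2})\to\overline{1/2}$ and, for $n\ge1$, the formulas
$$s_n\vee\neg s_n,\qquad s_n\to(p\to\overline{a_n}),\qquad\Box s_n.$$
In a model where $\Gamma$ is valid, every world gives $p$ a value above $1/2$, and hence gives some $s_n$ the value $0$. By (3.1), $R$ is identically $0$. Thus $\Gamma\models_g\Box0$.

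Now take a model with worlds $w$, $w_\infty$ and $w_m$ for $m\ge0$, whose only non-zero accessibility value is $R(w,w_\infty)=1/2$. At $w_m$, let $p$ have value $a_m$, and let $s_n$ have value $1$ if $n\le m$ and $0$ otherwise. At $w$, use the same values as at $w_0$. All remaining values of variables, including those at $w_\infty$, are $1$.

Let $T$ be the set of formulas validated by $w$ and by every $w_m$ with $m$ finite. Then $T$ contains $\Gamma$, is closed under $\models_l$, and omits $\Box0$. It remains to check closure under (Mon).

Let $\varphi\to\psi\in T$. Each $w_m$ validates $\Box\varphi\to\Box\psi$ trivially. For large $m$, the variables of $\varphi\to\psi$ have values at $w_m$ and $w_\infty$ that are congruent modulo the filter $[1/2,1]$. Formulas beginning with $\Box$ have value $1$ at both worlds. Hence $V(\varphi\to\psi,w_\infty)\ge1/2$, and so
$$\tfrac12\to V(\varphi,w_\infty)\ \le\ \tfrac12\to V(\psi,w_\infty).$$
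This says that $w$ validates $\Box\varphi\to\Box\psi$. ∎

## 6 The modal logic when there are no canonical constants

In this section the only constants are $0$ and $1$. We show that no procedure depending only on $\vdash_{\mathbf A}$ can then produce the valid modal formulas. We also answer Problem 2 of [1] affirmatively.

**Theorem 6.1.** There are continuum many complete BL chains with the same non-modal consequence relation and pairwise different sets of valid modal formulas. Their common set of non-modal theorems is finitely axiomatizable. For all but countably many of them, the set of valid modal formulas is not recursively enumerable. The same holds for validity in idempotent frames and in crisp frames.

*Proof.* Let $\mathbf U$ be the standard BL algebra with a Łukasiewicz component on the closure of each gap of the Cantor set. Explicitly, for $x,z$ in one such interval $[a,b]$,
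$$x\odot z=\max\{a,x+z-b\},\qquad x\to z=b-x+z\ \text{ if }x>z.$$
For all other pairs, $x\odot z=x\wedge z$, and $x\to z=z$ if $x>z$. In particular, $\neg x=0$ for $x>0$. The theorems of every standard BL algebra are finitely axiomatizable [4].

Let $P$ be a non-empty set of primes, and let $q_1,q_2,\dots$ be a sequence in $P$ that repeats each member infinitely often. Put
$$B_n=\{3^{-n}(1+i/q_n):0\le i\le q_n\},\qquad A_P=\{0\}\cup\bigcup_{n\ge1}B_n\cup[2/3,1].$$
The set $A_P$ is topologically closed and is the universe of a subalgebra $\mathbf A_P$ of $\mathbf U$. So $\mathbf A_P$ is a complete BL chain.

By the self-similarity of the Cantor set, the map that fixes $0$ and sends $x>0$ to $(2+x)/3$ embeds $\mathbf U$ into $\mathbf A_P$. Since each algebra embeds into the other, $\vdash_{\mathbf A_P}$ equals $\vdash_{\mathbf U}$.

For a prime $q$, define
$$\varepsilon_q(x)=(x^q\to x^{q+1})\wedge\big((x\to x^q)\to x^{q-1}\big).$$
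For $x\in B_n$ its value lies in $B_n\cup\{1\}$, and for idempotent $x$ its value is $x$.

Rescale the component containing $B_n$ to $[0,1]$, and write $x=1-t$ with $0<t<1$. The first conjunct is $1$ iff $t\ge1/q$. Since $x\to x^q=\max\{t,1-(q-1)t\}$, the second conjunct is $1$ iff $t\le1/q$. Hence $\varepsilon_q$ takes the value $1$ somewhere on $B_n$ iff $q_n=q$.

With $x$ abbreviating $p\wedge p'$, put
$$\theta_q=\varepsilon_q(x)\wedge\big((p\to x)\to x\big),\qquad\varphi_q=\neg\Box p\to\neg\Box\theta_q.$$

**Claim 6.2.** If $q\notin P$, then $\varphi_q$ is valid in all frames over $\mathbf A_P$. If $q\in P$, it fails in a crisp frame.

*Proof of Claim.* Let $q\notin P$. We first check that $\theta_q\le z$ whenever $p$ has a value $z<1/3$. Note that $x\le z$. There are two cases.

- If $x$ and $z$ lie in the same $B_n$ and $z\ne\max B_n$, then $(z\to x)\to x=z$.
- Otherwise either $x=0$, or $x\in B_n$ with $\max B_n\le z$. In both situations $\varepsilon_q(x)\le z$.

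If $\Box p$ is non-zero at a world, then $\neg\Box p$ is $0$ there and $\varphi_q$ holds. If $\Box p$ is $0$ at $w$, then $R(w,w')\to V(p,w')$ takes arbitrarily small values. Whenever this value is below $1/3$, so is $V(p,w')$, and hence
$$R(w,w')\to V(\theta_q,w')\le R(w,w')\to V(p,w').$$
So $\Box\theta_q$ is $0$ at $w$, and again $\varphi_q$ holds.

Now let $q\in P$. Give a root one crisp successor for each $n$ with $q_n=q$. At that successor, let $p$ be the largest and $p'$ the second largest element of $B_n$. Then $\theta_q$ is $1$ at every successor, while $\Box p$ is $0$ at the root. So $\varphi_q$ has value $0$ at the root. Q.E.D. (Claim)

For each of the three frame classes, the valid formulas over $\mathbf A_P$ thus determine $P$. There are continuum many sets $P$ and only countably many recursively enumerable sets. ∎

## 7 Concluding Remarks

With canonical constants, finiteness of the algebra plays no role for theorems or for finitely many premises. For arbitrary premises it is replaced by degree compactness. We leave three questions open.

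**Problem 1.** Can (Sq) be removed from Theorem 5.6(2)? It is used once, in the derivation of (J).

**Problem 2.** Over which algebras is Table 1 strongly complete when $Var$ is required to be countable? Lemma 5.5 uses uncountably many variables. Corollary 5.8 gives the answer for continuous t-norms.

**Problem 3.** Over an arbitrary complete algebra, is there a Hilbert-style counterpart of Theorem 4.2 for idempotent or crisp frames? Theorem 4.10 covers these classes only by means of metarules.
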